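# A local Matsaev–Sodin inequality and a converse to Krein's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsaev and Sodin estimated a Hilbert–Schmidt operator in terms of the $S_p$-norm of its imaginary part, $1\le p<2$, and the size of its Carleman determinant on the real line. We prove a local inequality that implies these estimates, uniformly in $p$. It is optimal up to an absolute constant at every scale and for every spectrum of the real part. We prove their weak-$S_p$ conjecture and determine all symmetric norms to which their theorem extends. We also answer their inverse question: every Cartwright canonical product with real zeros is the Carleman determinant of the real part of a Volterra operator with trace class imaginary part. Finally, we find the best constant in their weak type $(1,1)$ inequality, and show that even for nilpotent matrices the best constant exceeds Davis's constant.

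## 1. Introduction

Throughout, $A=G+iH$ with $G,H$ self-adjoint. The singular values of $A$ are $s_1(A)\ge s_2(A)\ge\dots$, and $n(s,A)=\#\{k:s_k(A)\ge s\}$. A *Volterra operator* is a compact quasinilpotent operator. The letter $C$ and the symbols $\lesssim$, $\asymp$ refer to absolute constants.

For $A\in S_2$ with eigenvalues $\lambda_k$, put
$$C_A(z)=\prod_kE(z\lambda_k),\qquad E(z)=(1-z)e^z,$$
$$\delta_p(A)=\frac1\pi\int_{\mathbb R}\frac{\log^-|C_A(t)|}{|t|^{p+1}}\,dt,\qquad \delta(A)=\delta_1(A).$$
An entire function $f$ is of *Cartwright class* if it has finite exponential type $\sigma(f)$ and $\int\log^+|f(t)|(1+t^2)^{-1}dt<\infty$.

### 1.1. Known results

Matsaev and Sodin [MS, Theorems 1 and 4] proved the following for $A\in S_2$, whenever the right sides are finite:
$$\sigma(C_G)+\frac1\pi\int_{\mathbb R}\frac{\log^+|C_G(t)|}{t^2}\,dt=\delta(G)\le\|H\|_1+\delta(A),\tag{1.1}$$
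$$\|A\|_p\le K_p\big(\|H\|_p+\delta_p(A)^{1/p}\big),\qquad 1<p<2.\tag{1.2}$$
For Volterra operators $C_A\equiv1$. In that case (1.1) contains Krein's theorem that $C_G$ is of Cartwright class when $H\in S_1$, and (1.2) is Matsaev's inequality. Among the problems left open in [MS] are these two.

1. Is every Cartwright canonical product of genus one with real zeros equal to $C_G$ for some Volterra operator $G+iH$ with $H\in S_1$?
2. Does (1.2) extend to other ideals? In particular, it was conjectured that if $1<p<2$, $A\in S_2$ and $|C_A|\ge1$ on $\mathbb R$, then
$$\sup_n n^{1/p}s_n(A)\le K_p\sup_n n^{1/p}s_n(H).\tag{1.3}$$

We know of no earlier solution to either problem. The closest results are the following.

* For Volterra operators, Arazy [Ar] described the ideals on which triangular truncation is bounded. Sukochev, Tulenov and Zanin [STZ] obtained optimal singular value estimates for it.
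* Long [Lo] proved that the best constant in $\|G\|_p\le K_p\|H\|_p$, $1<p<\infty$, for Volterra operators is the scalar constant of Pichorides. He also found the optimal eigenvalue corrections to such $p$-homogeneous inequalities for arbitrary matrices.
* Baranov and Yakubovich [BY] described the compact self-adjoint operators that have a Volterra rank one perturbation.
* In the scalar theory, Matsaev and Sodin [MS2] described the distribution functions of Hilbert transforms of measures. With Ostrovskii [MOS1] they proved distributional estimates for canonical products of genus one.

### 1.2. New results

Let $\mathbb K=\mathbb Z+\frac12$. For self-adjoint $G\in S_2$, list the positive eigenvalues as $g_{1/2}\ge g_{3/2}\ge\dots$ and the negative ones as $g_{-1/2}\le g_{-3/2}\le\dots$. Finite lists are padded with zeros. This defines $g(G)\in\ell^2(\mathbb K)$. Let $a(G)$ be its discrete Hilbert transform:
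$$a_j=\frac1\pi\sum_{k\in\mathbb K}\frac{g_k}{k-j},\qquad j\in\mathbb Z.\tag{1.4}$$
For $r>0$ put $\varphi_r(x)=\min(|x|,x^2/r)$ and
$$D_A(r)=\frac1\pi\int_{-1/r}^{1/r}\frac{\log^-|C_A(t)|}{t^2}\,dt,\qquad Q_A(r)=\operatorname{tr}\varphi_r(H)+D_A(r).$$
Unlike the right sides of (1.1) and (1.2), $Q_A(r)$ is finite for every $A\in S_2$, and it involves $C_A$ only on a bounded interval.

**Theorem A.** *For every $A\in S_2$ and $r>0$,*
$$\int_{-1/r}^{1/r}\frac{\big|\log|C_G(t)|\big|}{t^2}\,dt+\sum_{j\in\mathbb Z}\varphi_r(a_j(G))+r\sum_{n}\log\Big(1+\frac{s_n(A)^2}{r^2}\Big)\le C\,Q_A(r).\tag{1.5}$$
*Conversely, for every self-adjoint $G\in S_2$ there is a Volterra operator $V_G\in S_2$ such that $C_{\operatorname{Re}V_G}=C_G$ and $\operatorname{Im}V_G$ has the eigenvalues $a_j(G)$. Consequently*
$$\inf\{Q_A(r):A\in S_2,\ C_{\operatorname{Re}A}=C_G\}\asymp D_G(r)\asymp\sum_j\varphi_r(a_j(G))=Q_{V_G}(r).\tag{1.6}$$

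Thus a single Volterra operator is nearly extremal at all scales at once. Integration in $r$ gives, with $C$ independent of $1\le p<2$,
$$\|a(G)\|_p^p+(p-1)\|A\|_p^p+(2-p)\delta_p(G)\le C\big(\|H\|_p^p+(2-p)\delta_p(A)\big).\tag{1.7}$$
The middle term is omitted when $p=1$. This contains (1.2) and, up to the constant, the inequality in (1.1).

**Theorem B.** *For self-adjoint $G\in S_2$,*
$$\delta(G)\le\|a(G)\|_1\le4\,\delta(G).$$
*Hence a canonical product of genus one with real zeros equals $C_{\operatorname{Re}V}$ for a Volterra operator $V$ with $\operatorname{Im}V\in S_1$ if and only if it is of Cartwright class.*

This solves the first problem. For the second, put
$$\bar y_n=\frac{y_1+\dots+y_n}{n},\qquad d_n(A)=\inf\{r>0:D_A(r)\le nr\}.$$
The sequence $d(A)$ is nonincreasing, and it vanishes if $|C_A|\ge1$ on $\mathbb R$.

Let $\Phi$ be a symmetric norm on finitely supported sequences, with $\Phi(1,0,\dots)=1$. Extend it to all sequences by taking the supremum over finite truncations, and put $\|A\|_\Phi=\Phi(s(A))\in[0,\infty]$.

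**Theorem C.** (i) *For $A\in S_2$, $h_k=s_k(H)$ and $n\ge1$,*
$$s_n(A)+\Big(\frac1n\sum_{k>n}s_k(A)^2\Big)^{1/2}\le C\Big[\bar h_n+\Big(\frac1n\sum_{k>n}h_k^2\Big)^{1/2}+d_n(A)\Big].\tag{1.8}$$
*In particular, (1.3) holds with $K_p\le C\big((p-1)^{-1}+(2-p)^{-1/2}\big)$.*

(ii) *The following are equivalent, each being required to hold for some $K<\infty$.*

* (a) *$\|A\|_\Phi\le K\|H\|_\Phi$ for all $A\in S_2$ with $|C_A|\ge1$ on $\mathbb R$.*
* (b) *$\|A\|_\Phi\le K\big(\|H\|_\Phi+\Phi(d(A))\big)$ for all $A\in S_2$.*
* (c) *For all nonnegative nonincreasing $x,y\in\ell^2$, we have $\Phi(\bar y)\le K\Phi(y)$, and*
$$\sum_{k\ge n}x_k^2\le\sum_{k\ge n}y_k^2\ \text{ for all }n\quad\Longrightarrow\quad\Phi(x)\le K\Phi(y).\tag{1.9}$$

The last result concerns the constant left unspecified in [MS, (1.2)].

**Theorem D.** *The best constant in*
$$s\,n(s,G)\le K\big(\|H\|_1+\delta(A)\big),\qquad A\in S_2,\ s>0,$$
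*is $\kappa=\pi/(2\log(1+\sqrt2))=1.782\ldots$. If $A$ is restricted to nilpotent matrices, the best constant is at least $\pi/2$.*

The best weak type $(1,1)$ constant of the scalar Hilbert transform is Davis's constant $1.346\ldots$ [Da], which is smaller than $\pi/2$. So the agreement of operator and scalar constants, proved in [Lo] for $1<p<\infty$, fails at the endpoint. We do not determine the exact constant for nilpotent matrices.

**Sources of ideas.** The operator $V_G$ is the classical convolution example of Gohberg and Krein [GK]. What is new is that it is nearly extremal for every spectrum. The proof of Theorem B is modelled on the logarithmic determinant argument for rearrangements on the line [MS2, MOS2]. The new ingredient is a subharmonic substitute for the logarithm that is exact on the integer lattice. Lemma 4.1 is a scalar estimate in the spirit of [MOS1].

## 2. Preliminaries

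Besides (1.1), we use the following standard facts.

* If $f\not\equiv0$ is of Cartwright class, then $\int\log^-|f(t)|(1+t^2)^{-1}dt<\infty$. If moreover $f$ is real on $\mathbb R$ and has only real zeros, then each of $[0,R]$ and $[-R,0]$ contains $\sigma(f)R/\pi+o(R)$ zeros. This is the Cartwright–Levinson theorem [Le, Lectures 16–17].
* If $A_n\to A$ in $S_2$, then $C_{A_n}\to C_A$ locally uniformly [Si, Chapter 9].
* The $\ell^2$-distance between the decreasingly ordered eigenvalue lists of Hermitian matrices $X,Y$ is at most $\|X-Y\|_2$ (Hoffman–Wielandt).
* $n(s+s',X+Y)\le n(s,X)+n(s',Y)$ (Ky Fan).

The function $v^{-2}\log|E(v)|$ is locally integrable on $\mathbb R$ and bounded outside a neighbourhood of $1$. Substituting $v=tx$ therefore gives
$$\int_{-1}^1\frac{\big|\log|E(tx)|\big|}{t^2}\,dt\le Cx^2,\qquad x\in\mathbb R.\tag{2.1}$$
Define the even continuous function
$$F(\lambda)=\frac1\pi\int_{-1}^1\frac{\log|E(t\lambda)|}{t^2}\,dt=\frac1\pi\int_0^1\frac{\log|1-t^2\lambda^2|}{t^2}\,dt,\qquad\lambda\in\mathbb C.$$
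For $x\ge0$, direct integration gives
$$F(x)=-\frac1\pi\big[(1+x)\log(1+x)+(1-x)\log|1-x|\big].$$
Its derivative is $-\frac1\pi\log\frac{1+x}{|1-x|}$. So $F$ is negative and decreasing on $(0,\infty)$, and $F(\sqrt2)=-\sqrt2/\kappa$.

**Lemma 2.1.** *For self-adjoint $G\in S_2$ and $s>0$, we have $s\,n(s,G)\le\kappa\,\delta(G)$.*

*Proof.* By homogeneity take $s=\sqrt2$. Termwise integration, justified by (2.1), gives
$$\frac{\sqrt2}{\kappa}\,n(\sqrt2,G)\le-\sum_kF(g_k)=-\frac1\pi\int_{-1}^1\frac{\log|C_G(t)|}{t^2}\,dt\le\delta(G).\qquad\square$$

**Lemma 2.2** (the Gohberg–Krein model). *The map (1.4) is unitary from $\ell^2(\mathbb K)$ onto $\ell^2(\mathbb Z)$, with inverse $g_k=\frac1\pi\sum_ja_j/(k-j)$. For every real $g\in\ell^2(\mathbb K)$ there is a Volterra operator $V\in S_2$ whose real and imaginary parts are unitarily equivalent to $\operatorname{diag}(g)$ and $\operatorname{diag}(a)$, respectively.*

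*Proof.* Let $e_\xi(x)=e^{2\pi i\xi x}$. Both $(e_k)_{k\in\mathbb K}$ and $(e_j)_{j\in\mathbb Z}$ are orthonormal bases of $L^2(0,1)$, and $\langle e_k,e_j\rangle=i/(\pi(k-j))$. This proves the first assertion.

Put $f=\sum g_ke_k$ and $b=\sum a_je_j$, as elements of $L^2_{\rm loc}(\mathbb R)$. Comparing coefficients shows that $f=ib$ on $(0,1)$. Since $f$ is antiperiodic and $b$ is periodic, $f=-ib$ on $(-1,0)$. Hence
$$V=\sum_kg_k\langle\cdot,e_k\rangle e_k+i\sum_ja_j\langle\cdot,e_j\rangle e_j$$
has the kernel $(f+ib)(x-y)=2f(x-y)\mathbf 1_{x>y}$.

Conjugating by multiplication by $e^{-Mx}$ shows that the spectral radius of $V$ is at most $2\int_0^1|f(x)|e^{-Mx}dx$. This tends to $0$ as $M\to\infty$. $\square$

We let $V_G$ be the operator of Lemma 2.2 for $g=g(G)$.

## 3. Proof of Theorem B

Let $\psi=\Gamma'/\Gamma$, and define
$$W(x+iy)=\operatorname{Re}\psi\big(\tfrac12+|x|+iy\big).$$

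**Lemma 3.1.**

1. *$W$ is subharmonic and Lipschitz on $\mathbb C$, and $|W(z)|\le C+\log(1+|z|)$.*
2. *$W(n+1)-W(n)=1/(n+\frac12)$ for all $n\in\mathbb Z$.*
3. *$W(n+iy)\ge W(n)$ for $n\in\mathbb Z$ and $y\in\mathbb R$, and*
$$\sum_{n\in\mathbb Z}\big(W(n+iy)-W(n)\big)=\pi y\tanh\pi y\le\pi|y|.$$

*Proof.* On $\operatorname{Re}z\ge\frac12$ we have $|\psi'(z)|\le\psi'(\frac12)$ and $\psi(z)=\log z+O(1)$. This gives the Lipschitz and growth bounds.

The function $W$ is continuous, and harmonic off the imaginary axis. Across that axis, $\partial_xW$ jumps by
$$\psi'(\tfrac12+iy)+\psi'(\tfrac12-iy)=\frac{\pi^2}{\cosh^2\pi y}>0.$$
Hence $W$ is subharmonic.

Part 2 follows from $\psi(z+1)=\psi(z)+1/z$ and $W(-n)=W(n)$.

For part 3, the partial fraction series of $\psi$ gives
$$W(n+iy)-W(n)=\sum_{k\in\mathbb K,\ k>|n|}\frac{y^2}{k(k^2+y^2)}\ge0.$$
Each $k>0$ occurs for exactly $2k$ integers $n$. So the sum over $n$ equals $\sum_{k\in\mathbb K}y^2/(k^2+y^2)=\pi y\tanh\pi y$. $\square$

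The lower bound in Theorem B is (1.1) applied to $V_G$. For the upper bound, assume $\delta=\delta(G)<\infty$, and write $\sigma=\sigma(C_G)$ and $u(s)=\log|C_G(1/s)|$. By (1.1) with $A=G$, the function $C_G$ is of Cartwright class and
$$\frac1\pi\int_{\mathbb R}|u(s)|\,ds=2\delta-\sigma.\tag{3.1}$$

**Step 1: a formula for $a_j$.** Put $N(s)=\#\{k:g_k>s\}$ for $s>0$, and $N(s)=-\#\{k:g_k<s\}$ for $s<0$. The series (1.4) converges absolutely. By the ordering of $g$ and Fubini's theorem,
$$\pi a_j=\int_0^\infty\sum_{0<k<N(s)}\frac{ds}{k-j}-\int_{-\infty}^0\ \sum_{N(s)<k<0}\frac{ds}{k-j}.$$
The sums telescope by Lemma 3.1(2). Thus
$$\pi a_j=\int_{\mathbb R}\big[W(N(s)-j)-W(-j)\big]\,ds.\tag{3.2}$$

**Step 2: the negative part of $a$.** Using the principal logarithm, define the analytic function
$$L(z)=\frac1{\pi i}\sum_k\Big[\log\Big(1-\frac{g_k}z\Big)+\frac{g_k}z\Big],\qquad\operatorname{Im}z>0.$$
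At real points $s$ other than $0$ and the $g_k$, its boundary value is $L(s)=N(s)-iu(s)/\pi$. Treating the cases $|g_k/z|\le\frac12$ and $|g_k/z|>\frac12$ separately gives
$$|z|^2|L(z)|\le C\sum_kg_k^2\Big(1+\log^+\frac{|z|}{|z-g_k|}\Big).\tag{3.3}$$

Fix $j$ and put $v(z)=W(L(z)-j)-W(-j)$. This function is subharmonic. By (3.3) and the Lipschitz property of $W$, it is bounded on each half-plane $\operatorname{Im}z\ge\varepsilon>0$, and it is $O(|z|^{-2})$ at infinity. Therefore, for $Y>0$,
$$Yv(i\varepsilon+iY)\le\frac1\pi\int_{\mathbb R}\frac{Y^2}{s^2+Y^2}\,v(s+i\varepsilon)\,ds.$$
Letting $Y\to\infty$ gives $\int v(s+i\varepsilon)\,ds\ge0$.

We now let $\varepsilon\to0$. On a bounded interval, (3.3) gives $s^2|L(s+i\varepsilon)|\le M(s)$ for $0<\varepsilon\le1$, with $M$ integrable and independent of $\varepsilon$. There
$$|v(s+i\varepsilon)|\le C_j+M(s)+2\log^+(1/|s|).$$
For large $|s|$ we have a uniform bound $O(s^{-2})$. By dominated convergence,
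$$\int_{\mathbb R}\big[W(L(s)-j)-W(-j)\big]\,ds\ge0.$$
Subtracting (3.2) gives
$$-\pi a_j\le\int_{\mathbb R}\Big[W\Big(N(s)-j-\frac{iu(s)}\pi\Big)-W(N(s)-j)\Big]\,ds.$$
Since $N(s)$ is an integer, Lemma 3.1(3) shows that the integrand is nonnegative and that its sum over $j$ is at most $|u(s)|$. By (3.1),
$$\sum_ja_j^-\le2\delta-\sigma.\tag{3.4}$$

**Step 3: the sum of $a$.** For $m>0$ let $w_j=m^2/(j^2+m^2)$. Then
$$\frac{w_j}{k-j}=\frac{m^2}{k^2+m^2}\Big(\frac1{k-j}+\frac{k+j}{j^2+m^2}\Big).$$
Sum this symmetrically in $j$, using $\cot\pi k=0$ and $\sum_j(j^2+m^2)^{-1}=(\pi/m)\coth\pi m$. Since $w\in\ell^2$, Lemma 2.2 gives
$$\sum_jw_ja_j=\sum_{k\in\mathbb K}kg_k\,\frac{m\coth\pi m}{k^2+m^2}.$$
The weights multiplying $kg_k$ are positive, sum to $\pi$, and each tends to $0$ as $m\to\infty$. By the Cartwright–Levinson theorem, $kg_k\to\sigma/\pi$ as $|k|\to\infty$. So the right side tends to $\sigma$.

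By (3.4) and monotone convergence, $\sum a_j^+=\sigma+\sum a_j^-$. Hence
$$\|a\|_1\le\sigma+2(2\delta-\sigma)\le4\delta.$$

Finally, let $\Pi$ be a Cartwright canonical product of genus one with real zeros, and let $G$ be the diagonal operator formed from its reciprocal zeros. Then $C_G=\Pi$. Since $\log|\Pi(t)|=O(t^2)$ at $0$, we have $\delta(G)<\infty$. So $V_G$ is the required operator. The other implication is Krein's theorem [MS, Theorem 2]. $\square$

## 4. Proof of Theorem A

Write $\varphi=\varphi_1$. We shall split $A$ into a part to which (1.1) and Theorem B apply, and a controlled Hilbert–Schmidt remainder.

**Lemma 4.1.** *There are $c,C>0$ such that, for all $\lambda\in\mathbb C$,*
$$F(\lambda)+c\log(1+|\lambda|^2)\le C\varphi(\operatorname{Im}\lambda).$$

*Proof.* Let $y=\operatorname{Im}\lambda$. Near $0$ we have $F(\lambda)=(2y^2-|\lambda|^2)/\pi+O(|\lambda|^4)$. So the inequality holds with $c=\frac14$ and $C=1$ on a small disc $|\lambda|\le\varepsilon$.

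Next, $\int_0^\infty t^{-2}\log|1-t^2\lambda^2|\,dt=\pi|y|$. For $|\lambda|>1$ it follows that
$$F(\lambda)\le|y|-\tfrac1\pi\log(|\lambda|^2-1).$$
As $|y|\le\varphi(y)+1$, the same constants work for $|\lambda|\ge R$ with $R$ large.

On the annulus $\varepsilon\le|\lambda|\le R$, the function $F$ is negative at real points. After decreasing $c$, the left side is therefore negative on the part of the annulus where $|y|\le\eta$, for some $\eta>0$. On the rest, $\varphi(y)\ge\varphi(\eta)$, and it suffices to increase $C$. $\square$

**Proposition 4.2.** *Let $A$ be a square matrix and $Q=Q_A(1)$. After adding zero rows and columns to $A$, there is a matrix $A'$ such that*
$$\|\operatorname{Im}A'\|_1+\delta(A')+\|A-A'\|_2^2\lesssim Q.$$

*Proof.* Choose an orthonormal basis in which $A$ is upper triangular, with diagonal part $\Lambda=\operatorname{diag}(\lambda_k)$. Write $\lambda_k=x_k+iy_k$.

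*Size of the eigenvalues.* The $y_k$ are the diagonal entries of $H$. Let $\chi(x)=x^2$ for $|x|\le1$ and $\chi(x)=2|x|-1$ otherwise. Then $\chi$ is convex and $\varphi\le\chi\le2\varphi$, so
$$\sum_k\varphi(y_k)\le\operatorname{tr}\chi(H)\le2Q.$$
Also $\sum_kF(\lambda_k)\ge-D_A(1)$. Lemma 4.1 now gives $\sum_k\log(1+|\lambda_k|^2)\lesssim Q$. With $I=\{k:|\lambda_k|>\frac12\}$, we obtain
$$\#I+\sum_{k\in I}\log(1+|\lambda_k|)+\sum_{k\in I}|y_k|+\sum_{k\notin I}|\lambda_k|^2\lesssim Q.\tag{4.1}$$

*Cancellation.* Let $m=\sum_{k\in I}x_k$. We have $\big|\log|E(w)|\big|\le|w|^2$ for $|w|\le\frac12$. So (4.1) gives
$$\log|C_A(t)|\le tm+CQ,\qquad-1\le t\le1.$$
On one of the intervals $\pm[\frac12,1]$ we therefore have $|m|/2\le CQ+\log^-|C_A(t)|$. Averaging over that interval yields $|m|\lesssim Q$.

*The new diagonal.* Add $\ell=\lceil2|m|\rceil$ zero rows and columns. Since $m=0$ when $I$ is empty, $\ell\le2|m|+\#I\lesssim Q$. Let $\Lambda'$ be the diagonal matrix with entries $\lambda_k$ for $k\in I$, zero at the other old places, and $-m/\ell$ at each new place. The new entries have modulus at most $\frac12$. Hence
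$$\operatorname{Re}\operatorname{tr}\Lambda'=0,\qquad\operatorname{rank}\Lambda'+\|\operatorname{Im}\Lambda'\|_1+\|\Lambda-\Lambda'\|_2^2\lesssim Q.$$

For $|t|\le1$ we have $\log|C_{\Lambda'}(t)|\ge\log|C_A(t)|-t^2\|\Lambda-\Lambda'\|_2^2$. So $D_{\Lambda'}(1)\lesssim Q$.

For $|t|>1$, the condition on the trace gives
$$\log|C_{\Lambda'}(t)|=\sum_k\log|1-t\lambda_k'|\ge-\sum_k\log^-|1-t\operatorname{Re}\lambda'_k|.$$
For every real $x$,
$$\int_{|t|>1}\log^-|1-tx|\,\frac{dt}{t^2}\le\int_0^2\log^-|1-v|\,\frac{dv}v<\infty.$$
So the range $|t|>1$ contributes at most $C\operatorname{rank}\Lambda'$, and $\delta(\Lambda')\lesssim Q$.

*The part above the diagonal.* Let $T$ denote strictly upper triangular truncation, so that $A=\Lambda+2iT(H)$. Write $H=H_1+H_2$, where $H_1$ is the spectral part of $H$ with eigenvalues of modulus greater than $1$. Then
$$\|H_1\|_1+\|H_2\|_2^2=\operatorname{tr}\varphi(H)\le Q.$$
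Put $A'=\Lambda'+2iT(H_1)$. This matrix is triangular, so $\delta(A')=\delta(\Lambda')$. Moreover,
$$\operatorname{Im}A'=\operatorname{Im}\Lambda'+H_1-\operatorname{diag}H_1,\qquad\|A-A'\|_2^2\le\|\Lambda-\Lambda'\|_2^2+4\|H_2\|_2^2.$$
Since $\|\operatorname{diag}H_1\|_1\le\|H_1\|_1$, the proposition follows. $\square$

### 4.1. Proof of (1.5) for matrices

Replacing $(A,r)$ by $(cA,cr)$ multiplies every term of (1.5) by $c$. So we may take $r=1$.

Take $A'$ from Proposition 4.2, and put $G'=\operatorname{Re}A'$, $g=g(G)$, $g'=g(G')$. By (1.1), $\delta(G')\lesssim Q$. Then (1.1), Theorem B and Lemma 2.1 give
$$\int_{\mathbb R}\frac{\big|\log|C_{G'}(t)|\big|}{t^2}\,dt+\|a(G')\|_1+\sup_{s>0}s\,n(s,G')\lesssim Q.\tag{4.2}$$

If the matrices have size $N$, add $N$ more zero rows and columns. The decreasing eigenvalue list of $G$ is then
$$g_{1/2},\dots,g_{N-1/2},\ g_{-N+1/2},\dots,g_{-1/2},$$
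and likewise for $G'$. By Lemma 2.2 and the Hoffman–Wielandt inequality,
$$\|a(G)-a(G')\|_2^2=\|g-g'\|_2^2\le\|A-A'\|_2^2\lesssim Q.\tag{4.3}$$

*The second term of (1.5).* Use $\varphi(x+y)\le4(|x|+y^2)$ together with (4.2) and (4.3).

*The third term.* We have $n(s,A')\le n(s/2,G')+n(s/2,\operatorname{Im}A')\lesssim Q/s$. Hence $n(s,A)\le CQ/s+n(s/2,A-A')$, and
$$\sum_n\log(1+s_n(A)^2)=\int_0^\infty n(s,A)\frac{2s\,ds}{1+s^2}\le CQ+4\|A-A'\|_2^2\lesssim Q.$$

*The first term.* Let $\omega(x)=\min(x^2,|x|^{1/2})$. We claim that for real $x,x'$ and $\Delta=x-x'$,
$$\int_{-1}^1\Big|\log|E(tx)|-\log|E(tx')|\Big|\,\frac{dt}{t^2}\lesssim\Delta^2+\omega(x').\tag{4.4}$$
For $|x'|\le2$ this follows from (2.1). For $|x'|>2$, put $s=1/t$. We must integrate over $|s|>1$ the modulus of
$$\log\Big|1-\frac{\Delta}{s-x'}\Big|+\frac\Delta s=\log\Big|E\Big(\frac\Delta{s-x'}\Big)\Big|+\Delta\Big(\frac1s-\frac1{s-x'}\Big).$$
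On $|s-x'|\le1$, the left expression gives the bound $C(1+|\Delta|)$. On $|s-x'|>1$, the right expression and (2.1) give $C(\Delta^2+|\Delta|\log|x'|)$. The total is $\lesssim\Delta^2+\log^2|x'|$, which proves (4.4).

By (4.2),
$$\sum_k\omega(g'_k)=\int_0^\infty n(s,G')\,\omega'(s)\,ds\lesssim Q.$$
Sum (4.4) over the pairs $(g_k,g'_k)$ and use (4.2) and (4.3). This bounds the first term.

### 4.2. The general case and the consequences

Let $A\in S_2$. We may assume the space is separable. Put $A_n=P_nAP_n=G_n+iH_n$, where the $P_n$ are finite rank orthogonal projections increasing to the identity. Then $A_n\to A$ in $S_2$, and $\operatorname{tr}\varphi(H_n)\le\operatorname{tr}\varphi(H)$.

We claim that
$$t^{-2}\log|C_{A_n}(t)|\to t^{-2}\log|C_A(t)|\quad\text{in }L^1(-1,1).$$
Near $0$ these functions are uniformly bounded, because $\|A_n\|_2\le\|A\|_2$. By Hurwitz's theorem, near $[-1,1]$ and for large $n$ we can write $C_{A_n}=p_nq_n$. Here the $p_n$ are monic polynomials of fixed degree with convergent roots, and the $q_n$ converge uniformly to a function without zeros. The claim follows because $\zeta\mapsto\log|\cdot-\zeta|$ is continuous from $\mathbb C$ to $L^1(-1,1)$. The same argument applies to $G_n\to G$.

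By the min–max principle, $s_k(A_n)\to s_k(A)$ and $g_k(G_n)\to g_k(G)$ for each $k$. The sequences $g(G_n)$ are bounded in $\ell^2$, so they converge weakly, and $a_j(G_n)\to a_j(G)$ for each $j$. Fatou's lemma now gives (1.5).

The operator $V_G$ was constructed in Lemma 2.2. In (1.6), the lower bounds for the infimum follow from (1.5). The upper bounds follow by taking $A=G$ and $A=V_G$.

For (1.7) with $p=1$, let $r\to0$ in (1.5). For $1<p<2$, multiply (1.5) by $(p-1)(2-p)r^{p-2}$ and integrate in $r$, using
$$\int_0^\infty\varphi_r(x)r^{p-2}dr=\frac{|x|^p}{(p-1)(2-p)},\qquad\int_0^\infty D_A(r)r^{p-2}dr=\frac{\delta_p(A)}{p-1},$$
$$\int_0^\infty r^{p-1}\log\Big(1+\frac{x^2}{r^2}\Big)dr=\frac{\pi|x|^p}{p\sin(\pi p/2)}\ge\frac{|x|^p}{2-p}.\qquad\square$$

## 5. Proof of Theorem C

**(i).** Let $\rho_n$ be the bracket on the right of (1.8). Take $\rho>\rho_n$ and $r=M\rho$, where $M\ge1$. Then
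$$Q_A(r)\le\sum_{k\le n}h_k+\frac1r\sum_{k>n}h_k^2+D_A(\rho)\le3n\rho.$$
Since $\min(v,1)\le2\log(1+v)$ for $v\ge0$, Theorem A gives
$$\sum_k\min\big(s_k(A)^2/r^2,1\big)\le Cn/M<n,$$
provided $M$ is a large enough absolute constant. Hence $s_n(A)<r$ and $\sum_{k>n}s_k(A)^2\le nr^2$. Letting $\rho\downarrow\rho_n$ proves (1.8).

If $h_k\le k^{-1/p}$ for all $k$, then
$$\bar h_n\le\frac p{p-1}\,n^{-1/p},\qquad\frac1n\sum_{k>n}h_k^2\le\frac p{2-p}\,n^{-2/p}.$$
When $d(A)=0$, this and homogeneity give (1.3) with the stated constant.

**(ii).** Clearly (b) implies (a).

*(c) implies (b).* Applying (1.9) with $x=(\|y\|_2,0,\dots)$ and $y$ finitely supported shows that $\|\cdot\|_2\le K\Phi$.

Assume the right side of (b) is finite, and put $y=\bar h+d(A)$. This sequence is nonincreasing, $y\ge h$, and
$$\Phi(y)\le K\|H\|_\Phi+\Phi(d(A))<\infty.$$
In particular $y\in\ell^2$. By (1.8), for all $n$,
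$$\sum_{k\ge n}s_k(A)^2\lesssim ny_n^2+\sum_{k>n}y_k^2\le\sum_{k\ge n}y_{\lceil k/2\rceil}^2.$$
The sequence $(y_{\lceil k/2\rceil})_k$ has $\Phi$-norm at most $2\Phi(y)$. So (1.9) gives (b).

*(a) implies (c).* We may assume $K\ge1$. Apply Lemma 2.2 to the sequence $g$ whose transform is $a_j=y_j$ for $j\ge1$ and $a_j=0$ otherwise. For $n\ge1$,
$$|g_{1/2-n}|=\frac1\pi\sum_{j\ge1}\frac{y_j}{j+n-\frac12}\ge\frac{\bar y_n}{2\pi}.$$
Since $C_V\equiv1$, we get $\Phi(\bar y)\le2\pi\|\operatorname{Re}V\|_\Phi\le2\pi\|V\|_\Phi\le2\pi K\Phi(y)$.

To prove (1.9), we may take $x$ finitely supported. For real $t$,
$$\sum_k\min(t^2x_k^2,1)=\inf_{n\ge1}\Big(n-1+t^2\sum_{k\ge n}x_k^2\Big),$$
and likewise for $y$. So the hypothesis of (1.9) gives
$$\sum_k\min(t^2x_k^2,1)\le\sum_k\min(t^2y_k^2,1)\le2\sum_k\log(1+t^2y_k^2).$$
Put $\varepsilon=1/(4K)$. There is $c_\varepsilon<\infty$ such that $\log|1-ve^{2i\varepsilon}|\ge-c_\varepsilon\min(v,1)$ for all $v\ge0$. Fix an integer $m\ge2c_\varepsilon$.

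Let $A\in S_2$ be diagonal, with eigenvalues $\pm e^{i\varepsilon}x_k$, each taken once, and $\pm iy_k$, each taken $m$ times. For real $t$,
$$\log|C_A(t)|=\sum_k\log|1-t^2x_k^2e^{2i\varepsilon}|+m\sum_k\log(1+t^2y_k^2)\ge0.$$
By (a),
$$\Phi(x)\le\|A\|_\Phi\le K\big(2\varepsilon\Phi(x)+2m\Phi(y)\big)=\tfrac12\Phi(x)+2mK\Phi(y).$$
Thus $\Phi(x)\le4mK\Phi(y)$, and $m$ depends only on $K$. $\square$

## 6. Proof of Theorem D

The inequality with $K=\kappa$ follows from Lemma 2.1 and (1.1). For sharpness take $A=G=\operatorname{diag}(\sqrt2,-\sqrt2)$. Then $|C_A(t)|=|1-2t^2|\le1$ exactly when $|t|\le1$. So $\delta(A)=-2F(\sqrt2)=2\sqrt2/\kappa$, and equality holds at $s=\sqrt2$.

We now construct the nilpotent examples. For $|\theta|<\pi/2$ put
$$B_\theta=\begin{pmatrix}e^{i\theta}&2\sin\theta\\0&-e^{-i\theta}\end{pmatrix},\qquad X_\theta=\frac1{\sqrt{\cos\theta}}\begin{pmatrix}1&-\sin\theta\\0&\cos\theta\end{pmatrix}.$$
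The matrix $\operatorname{Re}B_\theta$ has eigenvalues $\pm1$, and $\operatorname{Im}B_\theta$ has eigenvalues $0$ and $2\sin\theta$. Also
$$B_\theta=X_\theta\operatorname{diag}(e^{i\theta},-e^{-i\theta})X_\theta^{-1},\qquad\|X_\theta\|_2^2=\|X_\theta^{-1}\|_2^2=\frac2{\cos\theta}.$$

Let $\theta_j=-\frac\pi2+(j-\frac12)\frac\pi n$ for $1\le j\le n$, and put $B=\bigoplus_jB_{\theta_j}$ and $X=\bigoplus_jX_{\theta_j}$. Then $B=XUX^{-1}$, where $U$ is diagonal and its entries are $2n$ equally spaced points of the unit circle.

Let $e=(2n)^{-1/2}(1,\dots,1)$, and let $P$ be the orthogonal projection onto $\mathbb Ce$. The vectors $e,Ue,\dots,U^{2n-1}e$ form an orthonormal basis, and $U^{2n}e\in\mathbb Ce$. Hence $U(I-P)$ is nilpotent. So is
$$A=B-R,\qquad R=XUPX^{-1}.$$
The matrix $R$ has rank one, and
$$\|R\|_1=\|XUe\|\,\|(X^{-1})^*e\|\le\frac2n\sum_{j=1}^n\frac1{\cos\theta_j}=O(\log n).$$

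Since $\operatorname{Re}R$ has rank at most $2$, each of $\pm1$ is an eigenvalue of $\operatorname{Re}A$ of multiplicity at least $n-2$. Thus $n(1,\operatorname{Re}A)\ge2n-4$, whereas
$$\|\operatorname{Im}A\|_1\le2\sum_{j=1}^n|\sin\theta_j|+O(\log n)=\frac{4n}\pi+o(n).$$
Letting $n\to\infty$ shows that the best constant for nilpotent matrices is at least $\pi/2$. $\square$
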